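\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=30mm]{geometry}
\renewcommand{\baselinestretch}{1.15}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ctd}{\overline{\operatorname{td}}}

\begin{document}

\title{Precolouring and the Odd Hadwiger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
What is the least $\alpha$ such that every graph with no odd $K_t$-minor can be coloured with $\alpha t+O(1)$ colours, so that the size of each monochromatic component is bounded in terms of $t$? Kawarabayashi [\emph{Combin.\ Probab.\ Comput.}, 2008] showed that $\alpha\leq496$, and the best previous bound was $\alpha\leq2$. We prove that $\alpha=1$. In fact $t+5$ colours suffice, while $t-1$ are known to be necessary. For proper colourings, by contrast, $(\frac32-o(1))t$ colours can be needed. The proof combines: (1) a precolouring argument that goes back to Kawarabayashi and Mohar and to Wood, (2) a new way of shrinking a precoloured set by colouring bipartite blocks, and (3) a refinement of the structure theorem for odd minors. We also disprove a conjecture of Hickingbotham, Kang, Oum, Steiner and Wood on defective colourings of graphs excluding an odd minor.
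\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Gerards and Seymour (see \cite[Section~6.5]{JT}) proposed a version of the Hadwiger Conjecture in which only odd minors are excluded\footnote{Graphs are finite and simple. A graph $G$ has an \emph{odd $H$-minor} if there are pairwise disjoint trees in $G$, one for each vertex of $H$, and a 2-colouring of their vertices that is proper on each tree, such that the trees of any two adjacent vertices of $H$ are joined by a monochromatic edge. Colourings are not assumed to be proper. A \emph{monochromatic component} is a component of the subgraph induced by a colour class. A colouring has \emph{clustering} $c$ if all monochromatic components have at most $c$ vertices, and \emph{defect} $d$ if they all have maximum degree at most $d$. A set $C\subseteq V(G)$ is \emph{connected} if $C\neq\emptyset$ and $G[C]$ is connected. The \emph{components} of a vertex set are its maximal connected subsets. We write $N(C)$ for the set of vertices outside $C$ that have a neighbour in $C$.}. This covers many more graphs. For example, bipartite graphs have no odd $K_3$-minor, yet they have arbitrarily large complete minors.

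\medskip\noindent\textbf{Odd Hadwiger Conjecture.}
If $G$ has no odd $K_t$-minor, then $G$ has a proper $(t-1)$-colouring.
\medskip

Catlin \cite{Catlin} proved the case $t=4$. However, K\"uhn, Sauermann, Steiner and Wigderson \cite{KSSW} recently found graphs with no odd $K_t$-minor and chromatic number at least $(\frac32-o(1))t$. A counterexample to the Hadwiger Conjecture itself followed \cite{OpenAI}.

For ordinary minors, $t-1$ becomes the right answer once small monochromatic components are allowed. Kawarabayashi and Mohar \cite{KM} coloured graphs with no $K_t$-minor using $\lceil\frac{31}{2}t\rceil$ colours and bounded clustering. Wood \cite{Wood} lowered this to $\lceil\frac{7t-3}{2}\rceil$, relying on an announced theorem of Norin and Thomas. Edwards, Kang, Kim, Oum and Seymour \cite{EKKOS} showed that $t-1$ colours are necessary and sufficient for bounded defect, and Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW} showed that they are sufficient for bounded clustering.

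For odd minors, even the coefficient of $t$ has been unknown. Kawarabayashi \cite{Kawa} obtained bounded clustering with $496t$ colours. Kang and Oum \cite{KO} used $10t-13$ colours (and $6t-9$ for bounded defect), and Liu and Wood \cite{LW} used $8t-12$. The best bound so far, for clustering and for defect, is twice the lower bound.

\begin{theorem}[Steiner \cite{Steiner}]
\label{thm:Steiner}
For $t\geq3$, every graph with no odd $K_t$-minor has a $(2t-2)$-colouring with clustering $\lceil\frac12(t-2)\rceil$.
\end{theorem}

Our main result removes this factor of 2, at the price of larger clustering.

\begin{theorem}
\label{thm:Main}
For each $t\in\mathbb{Z}^+$ there is an integer $c_t$ such that every graph $G$ with no odd $K_t$-minor has
\begin{enumerate}
\item[(a)] a $(t+5)$-colouring with clustering $c_t$,
\item[(b)] a $(t+3)$-colouring with defect $c_t$, and
\item[(c)] a $(t+1)$-colouring whose clustering is bounded by a function of $t$ and the treewidth of $G$.
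\end{enumerate}
\end{theorem}

So the factor of $\frac32$ by which the Odd Hadwiger Conjecture fails disappears under both relaxations. By the lower bound in \cite{EKKOS}, part (a) is within six colours of optimal and part (b) is within four. We do not determine the best additive constants.

The value $t-1$ in (b) would follow from a general conjecture. The \emph{connected tree-depth} $\ctd(H)$ is the least $h$ for which there is a rooted tree on $V(H)$, with at most $h$ vertices on each root-to-leaf path, such that every edge of $H$ joins a vertex to one of its ancestors. Liu \cite{Liu} proved that graphs with no $H$-minor need exactly $\ctd(H)-1$ colours for bounded defect. Hickingbotham, Kang, Oum, Steiner and Wood \cite{HKOSW}, in the second half of their Conjecture~2, predicted the same for odd $H$-minors. We show that this fails for a graph only slightly larger than $K_t$. Let $H_t$ be the union of two copies of $K_t$ that share $t-2$ vertices, so that $\ctd(H_t)=t$.

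\begin{theorem}
\label{thm:Example}
For all integers $t\geq3$ and $d\geq0$, some graph with no odd $H_t$-minor has no $(t-1)$-colouring with defect $d$.
\end{theorem}

The proof of Theorem~\ref{thm:Main} has three parts. Section~\ref{sec:Precolouring} contains the induction, which develops the precolouring argument of \cite{KM,Wood}. Section~\ref{sec:Parity} supplies two lemmas on parities of paths, which keep the number of colours on the precoloured set small. It ends with the construction for Theorem~\ref{thm:Example}. Section~\ref{sec:Zones} builds the decomposition on which the induction runs. Its starting point is the following structure theorem, which is stated in terms of clique-sums in \cite{KW}. The terminology is explained in Sections~\ref{sec:Precolouring} and~\ref{sec:Zones}.

\begin{theorem}[Demaine, Hajiaghayi and Kawarabayashi \cite{DHK}]
\label{thm:DHK}
For each $t\in\mathbb{Z}^+$ there is an integer $h$ such that every graph with no odd $K_t$-minor has a tree-decomposition in which adjacent bags share at most $h$ vertices, and every torso is $h$-almost bipartite or $h$-almost embeddable.
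\end{theorem}

\section{Precolouring}
\label{sec:Precolouring}

The idea that we take from \cite{KM,Wood} is to precolour a set of vertices, and to forbid monochromatic edges between this set and the rest of the graph; see condition (C3) of \cite[Lemma~2.1]{Wood}. Colourings can then be glued along separators without merging monochromatic components. In \cite{Wood} there are up to $2t-1$ precoloured vertices, and each one costs a colour. We allow a much larger precoloured set, but arrange that all except $t-2$ of its vertices share at most three colours. To restore this condition at each step, we colour a set that meets every connected set with too many essential precoloured neighbours. Illingworth, Scott and Wood \cite{ISW} used hitting sets in a similar way for ordinary minors in graphs of bounded treewidth.

A \emph{tree-decomposition} of a graph $G$ consists of a tree $T$ and \emph{bags} $B_x\subseteq V(G)$ for the nodes $x$ of $T$, such that each edge has both ends in some bag, and the nodes whose bags contain any given vertex form a non-empty subtree. Its \emph{width} is $\max_x|B_x|-1$, and the \emph{treewidth} of $G$ is the least possible width. We always give $T$ a root. The \emph{top} of a subtree is its node nearest to the root, and $T_x$ is the subtree formed by $x$ and its descendants. For $U\subseteq V(T)$ let $B(U):=\bigcup_{x\in U}B_x$. If $D\subseteq V(G)$ is connected, then the nodes whose bags meet $D$ form a subtree $T(D)$. A set of nodes is \emph{closed} if it contains the root and the lowest common ancestor of any two of its members. The \emph{closure} of $U$ is the smallest closed set containing $U$.

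The next lemma is standard; see \cite{RS} for (a) and \cite{FLMS} for (b) and (c).

\begin{lemma}
\label{lem:Tree}
Every tree-decomposition has the following properties.
\begin{enumerate}
\item[(a)] If a family of connected sets has no $m$ pairwise disjoint members, then $B(U)$ meets every member, for some set $U$ of fewer than $m$ nodes.
\item[(b)] The closure of a non-empty set $U$ has at most $2|U|$ nodes.
\item[(c)] If $U$ is closed and $T'$ is a component of $T-U$, then the top of $T'$ has a parent $u\in U$, and at most one node $v\in U$ has its parent $v'$ in $T'$. If $D$ is connected and $T(D)\subseteq T'$, then
$$N(D)\cap B(U)\subseteq B_u\cup(B_v\cap B_{v'}),$$
where the last term is omitted if $v$ does not exist.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), select a member $D$ for which the top of $T(D)$ is deepest. Put this node in $U$, discard the members that meet its bag, and repeat. The selected members are pairwise disjoint. For (b), each added node other than the root has two children $y$ such that $T_y$ meets $U$, and there are at most $|U|-1$ such nodes. For (c), two nodes of $U$ with parents in $T'$ would have their lowest common ancestor in $T'$. A vertex of $N(D)\cap B(U)$ lies in a bag of $T'$ and in a bag outside $T'$, and hence in both bags of an edge leaving $T'$.
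\end{proof}

Our bags will be small apart from a part that is easy to colour. A \emph{$k$-zoning} of $G$ consists of a tree-decomposition, a partition of $T$ into vertex-disjoint subtrees called \emph{zones}, and a partition of each bag $B_x$ into two possibly empty sets $A_x$ and $W_x$, such that:
\begin{enumerate}
\item[(Z1)] $|A_x|\leq k$ for each node $x$,
\item[(Z2)] $W_x=W_y$ whenever $x$ and $y$ are in the same zone, and
\item[(Z3)] $W_y\cap B_x=\emptyset$ whenever $y$ is the top of a zone and $x$ is the parent of $y$.
\end{enumerate}
By (Z2) and (Z3), if $a\in W_x$ then the top of $T(\{a\})$ is the top of the zone of $x$. So if $x$ and $y$ are in different zones, then $W_x\cap W_y=\emptyset$, and therefore
\begin{equation}
\label{eqn:Zones}
W_x\cap B_y\subseteq A_y.
\end{equation}
Moreover, if $x$ and $y$ are the tops of different zones, then
\begin{equation}
\label{eqn:Edges}
\text{every edge between $W_x$ and $W_y$ has an end in $A_x\cup A_y$.}
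\end{equation}
To see this, take a node $z$ whose bag contains the edge. Then $z$ is in both $T_x$ and $T_y$, so we may assume that $y$ lies on the path from $x$ to $z$. The end in $W_x$ then lies in $B_y$, and \eqref{eqn:Zones} applies.

Given a colouring $\psi$ of $\bigcup_xW_x$, a \emph{piece} is a monochromatic component of one of the graphs $G[W_x]$ under $\psi$. For integers $t\geq3$ and $k\geq1$, define
$$m:=t^22^{t+3k},\qquad \ell:=4(m+1)k,\qquad M:=t^22^{t+2k+\ell}.$$
All three parts of Theorem~\ref{thm:Main} are deduced from the next lemma, with $w=2$, $1$ and $0$ respectively. (The case $w=0$ means that every $W_x$ is empty.)

\begin{lemma}
\label{lem:Extend}
Let $G$ be a graph with no odd $K_t$-minor, where $t\geq3$. Fix a $k$-zoning of $G$ with root $r$, and a $w$-colouring $\psi$ of $\bigcup_xW_x$. Let $C\subseteq V(G)-W_r$ be connected. Suppose that $N(C)$ is precoloured from a palette of $t+2w+1$ colours, and is the disjoint union of sets $R$, $Y$ and $P$ such that:
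\begin{enumerate}
\item[(P1)] $|R|\leq t-2$,
\item[(P2)] $Y$ uses at most one colour, $|Y-W_r|\leq2k$ and $|Y\cap W_r|\leq\ell$, and
\item[(P3)] $P$ uses at most $w$ colours and $P\subseteq W_r$.
\end{enumerate}
Then $C$ can be coloured from the same palette so that:
\begin{enumerate}
\item[(C1)] each monochromatic component of $G[C]$ has at most $M\ell$ vertices or is contained in a piece, and
\item[(C2)] no edge between $C$ and $N(C)$ is monochromatic.
\end{enumerate}
\end{lemma}

The proof uses the following notions. Let $D$ be a connected set. A vertex $z\in N(D)$ is \emph{two-sided} for $D$ if two neighbours of $z$ are joined by a path of odd length in $G[D]$, and \emph{one-sided} otherwise. A set $S\subseteq N(D)$ is \emph{flexible} for $D$ if every two vertices of $S$ are joined both by an odd path and by an even path, each having a non-empty interior contained in $D$. For a set $Z$ disjoint from $D$, we call $D$ \emph{$Z$-rich} if $Z\cap N(D)$ contains
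\begin{itemize}
\item a set of $t-2$ vertices that are two-sided for $D$, or
\item a set of $t-1$ vertices that is flexible for $D$.
\end{itemize}
Otherwise $D$ is \emph{$Z$-poor}. Lemma~\ref{lem:Rich} below shows that there are few disjoint rich sets, and Lemma~\ref{lem:Poor} shows how to cut off a poor set from most of $Z$.

\begin{proof}[Proof of Lemma~\ref{lem:Extend}]
We use induction on $|C|$, over all graphs and zonings. Let $Z:=R\cup Y$.

\smallskip\textbf{Step I: Choosing bags.}
We have $|Z|\leq t+2k+\ell$. By Lemma~\ref{lem:Rich}, $C$ does not contain $M$ pairwise disjoint $Z$-rich sets. Fix a node $y_0$ whose bag meets $C$. By Lemma~\ref{lem:Tree}(a) there is a set $U_0$ of at most $M$ nodes, including $y_0$, such that $B(U_0)$ meets every $Z$-rich subset of $C$.

Let $T^0$ be the zone containing $r$. Each component of $T-T^0$ has the form $T_x$. Call it \emph{active} if it meets $U_0$. Let $T_x$ be active, and let $D\subseteq C$ be connected with $T(D)\subseteq T_x$. A vertex of $N(D)\cap W_r$ lies in $B_r$ and in a bag of $T_x$. So it lies in $B_x$, and thus in $A_x$ by \eqref{eqn:Zones}. Hence $N(D)\cap N(C)$ is contained in
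$$R\cup(Y-W_r)\cup(A_x\cap N(C)),$$
a set of at most $t+3k$ vertices that does not depend on $D$. By Lemmas~\ref{lem:Rich} and~\ref{lem:Tree}(a), there is a set $U_x\subseteq V(T_x)$ of fewer than $m$ nodes such that $B(U_x)$ meets every $N(C)$-rich set $D\subseteq C$ with $T(D)\subseteq T_x$. Add $x$ to $U_x$, and also add $y_0$ if $y_0\in V(T_x)$. Now $|U_x|\leq m+1$.

Take the union of $U_0\cap V(T^0)$ and all the sets $U_x$. It contains $y_0$ and has at most $M(m+1)$ nodes. Form its closure, and then add the top of every zone that meets the closure. Let $U$ be the resulting set. Adding ancestors of its members to a closed set keeps it closed, so $U$ is closed. By Lemma~\ref{lem:Tree}(b), $|U|\leq4M(m+1)$. A node added inside a component $T_x$ of $T-T^0$ arises only from nodes of $T_x$. Thus $U$ avoids $T_x$ if $T_x$ is not active, and otherwise
\begin{equation}
\label{eqn:Active}
|U\cap V(T_x)|\leq4(m+1).
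\end{equation}

\smallskip\textbf{Step II: Colouring the chosen bags.}
Let
$$X:=C\cap\bigcup_{u\in U}A_u\qquad\text{and}\qquad W:=(C\cap B(U))-X.$$
Then $|X|\leq M\ell$ and $W\subseteq\bigcup_{u\in U}W_u$. Also $X\cup W\neq\emptyset$ since $y_0\in U$. At most $t+w-1$ colours appear on $N(C)$, so we may choose $w+1$ colours that do not. Give one of them to all of $X$, and use the other $w$ to colour $W$ according to $\psi$. Since $U$ contains the top of every zone that it meets, \eqref{eqn:Edges} shows that no edge of $G[W]$ joins the sets $W_u$ of two different zones. So every monochromatic component of $G[W]$ is contained in a piece.

\smallskip\textbf{Step III: The remaining components.}
Let $D$ be a component of $C-B(U)$. Then $N(D)\subseteq N(C)\cup X\cup W$. Let $T'$ be the component of $T-U$ containing $T(D)$, and let $u$, $v$ and $v'$ be as in Lemma~\ref{lem:Tree}(c). If $v$ is the top of its zone, then $B_v\cap B_{v'}\subseteq A_v$ by (Z3). If not, then the top of its zone is a proper ancestor of $v$ in $U$, so it is $u$ or an ancestor of $u$. In that case $u$ and $v$ are in the same zone and $W_v=W_u$. Either way (taking $A_v:=\emptyset$ if $v$ does not exist),
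$$N(D)\cap B(U)\subseteq A_u\cup A_v\cup W_u.$$
Let $Y_D:=N(D)\cap X$. Since $W$ avoids $A_u\cup A_v$, we obtain
\begin{equation}
\label{eqn:Boundary}
|Y_D-W_u|\leq2k\qquad\text{and}\qquad N(D)\cap W\subseteq W_u.
\end{equation}

We claim that $|Y_D\cap W_u|\leq\ell$, and that $N(D)-Y_D$ can be partitioned into sets $Z_D$ and $P_D$ such that
\begin{itemize}
\item $D$ is $Z_D$-poor and $R\cap N(D)\subseteq Z_D$, and
\item $P_D$ uses at most $w$ colours and $P_D\subseteq W_u$.
\end{itemize}

First suppose that $u\in V(T^0)$. Then $W_u=W_r$ is disjoint from $C$. So $Y_D\cap W_u=\emptyset$, and $N(D)\cap W=\emptyset$ by \eqref{eqn:Boundary}. Let $Z_D:=N(D)\cap Z$ and $P_D:=N(D)\cap P$. It remains to check that $D$ is $Z$-poor. Otherwise $T'$ contains a node of $U_0$. This node is not in $U$, so it lies in an active subtree $T_x$. Since $x\in U$, it follows that $u\in V(T_x)$, a contradiction.

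Now suppose that $u\notin V(T^0)$, so $u$ lies in an active subtree $T_x$. Let $Z_D:=N(D)\cap N(C)$ and $P_D:=N(D)\cap W$. By \eqref{eqn:Boundary}, $P_D$ is as claimed. Since $T(D)\subseteq T_x$ and $D$ avoids $B(U_x)$, the set $D$ is $Z_D$-poor. Vertices of $W_u$ occur only in bags of $T_x$. So each vertex of $X\cap W_u$ lies in $A_y$ for some $y\in U\cap V(T_x)$, and \eqref{eqn:Active} gives $|Y_D\cap W_u|\leq\ell$. This proves the claim.

\smallskip\textbf{Step IV: Shrinking the precoloured set.}
Apply Lemma~\ref{lem:Poor} to $D$ and $Z_D$. We obtain a set $Q\subseteq D$ and a 2-colouring $\sigma$ of $G[Q]$ with clustering $t^2\leq M\ell$. For each one-sided vertex of $Z_D$, its neighbours in $D$ lie in one colour class of $\sigma$. Each component of $D-Q$ has at most $t-2$ neighbours in $Z_D\cup Q$.

We give two distinct colours of the palette to the classes of $\sigma$, so that no edge between $Q$ and $N(D)$ is monochromatic. If two colours are absent from $N(D)$, then use them. Otherwise at least $t+2w$ colours appear on $N(D)$. But $N(D)-R\subseteq Y\cup P\cup X\cup W$ uses at most $2w+2$ colours, and $|R|\leq t-2$. Hence exactly one colour is absent, $R$ consists of $t-2$ vertices of $Z_D$, and each vertex of $R$ is the only vertex of its colour in $N(D)$. Since $D$ is $Z_D$-poor, some $z\in R$ is one-sided for $D$. Give the absent colour to the class of $\sigma$ that contains the neighbours of $z$ in $D$, and give the colour of $z$ to the other class.

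\smallskip\textbf{Step V: Induction.}
Restricting the bags and zones to $T_u$ gives a $k$-zoning of $G_u:=G[B(V(T_u))]$ with root $u$. Each of its pieces is a piece of $G$. Let $E$ be a component of $D-Q$. Then $E\cup N(E)\subseteq V(G_u)$ and $E\cap W_u=\emptyset$ and $|E|<|C|$. By Steps III and IV, the sets
$$N(E)\cap(Z_D\cup Q),\qquad N(E)\cap Y_D,\qquad N(E)\cap P_D$$
partition $N(E)$, and satisfy (P1), (P2) and (P3) respectively, with $u$ in place of $r$. Colour $E$ by induction.

Do this for all $D$ and $E$. Now $C$ is partitioned into $X$, $W$, the sets $Q$ and the sets $E$. No monochromatic edge joins two of these parts, or joins one of them to $N(C)$. The monochromatic components within each part are as required. So (C1) and (C2) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If $t\leq2$ then $G$ has no edges, so assume that $t\geq3$. Given a $k$-zoning of $G$ and a $w$-colouring $\psi$, add a new root with an empty bag, forming a zone by itself. Apply Lemma~\ref{lem:Extend} to each component of $G$, with $R=Y=P=\emptyset$. This gives a $(t+2w+1)$-colouring of $G$ in which each monochromatic component has at most $M\ell$ vertices or lies in a piece.

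For (c), take a tree-decomposition of minimum width, with one zone and with every $W_x$ empty, and let $w=0$. For (a) and (b), Theorem~\ref{thm:Zones} below provides a $k$-zoning, with $k$ depending only on $t$, in which every $G[W_x]$ has maximum degree and treewidth at most $k$. Taking $w=1$ proves (b). Alon, Ding, Oporowski and Vertigan \cite{ADOV} showed that graphs with maximum degree and treewidth at most $k$ have 2-colourings with clustering bounded by a function of $k$. Since the sets $W_x$ of different zones are disjoint, we may use such a colouring in each zone as $\psi$. Taking $w=2$ proves (a).
\end{proof}

\section{Parity}
\label{sec:Parity}

This section proves the two lemmas about rich and poor sets that were used above. Geelen, Gerards, Reed, Seymour and Vetta \cite{GGRSV} showed that a large complete minor leads either to an odd complete minor or, after deleting a few vertices, to a large bipartite block. Bipartite subgraphs play a similar part in \cite{KO,Steiner}. Our lemmas form a dichotomy of the same kind, which concerns only the precoloured vertices.

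\begin{lemma}
\label{lem:Rich}
Let $G$ be a graph with no odd $K_t$-minor, where $t\geq3$. Let $C$ be a connected set, and let $Z\subseteq V(G)-C$. Then $C$ does not contain $t^22^{|Z|}$ pairwise disjoint $Z$-rich sets.
\end{lemma}

\begin{proof}
We begin with an observation, valid for every connected set $D$ in any graph:
\begin{equation}
\label{eqn:TwoSided}
\text{if $z$ is two-sided for $D$ and $z'\in N(D)-\{z\}$, then $\{z,z'\}$ is flexible for $D$.}
\end{equation}
Indeed, $z$ lies on an odd cycle $O$ in $G[D\cup\{z\}]$. Follow a path from $z'$ through $D$ until it first meets $O-z$, and continue to $z$ in either direction around $O$.

Suppose that the lemma fails. By the pigeonhole principle, there are disjoint connected sets $D_1,\dots,D_{t^2}\subseteq C$ that are $Z$-rich because of the same set $S\subseteq Z$. Two-sidedness and flexibility are preserved when a set $D_i$ is enlarged within $C$. Since $C$ is connected, we may therefore assume that the sets $D_i$ partition $C$. Order them so that each one after the first has an edge to an earlier one.

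We first find $t-|S|$ disjoint trees in $G[D_1\cup\dots\cup D_{t-1}]$, and a 2-colouring $\sigma$ of these trees and of $S$. It will be proper on each tree, and each tree will have a monochromatic edge to every other tree and to every vertex of $S$.

If $|S|=t-1$, then properly 2-colour a spanning tree of $G[D_1]$, and give each vertex of $S$ the colour of one of its neighbours in $D_1$.

Otherwise $S=\{z_1,\dots,z_{t-2}\}$ consists of two-sided vertices. For $i\leq t-2$, choose an odd path in $G[D_i]$ between two neighbours of $z_i$. These paths are disjoint, so they extend to a spanning tree $F$ of the connected graph $G[D_1\cup\dots\cup D_{t-2}]$. Let $F'$ be a spanning tree of $G[D_{t-1}]$. Properly 2-colour $F$ and $F'$ so that some edge between them is monochromatic. Give each $z_i$ the colour of one of its neighbours in $F'$. Since $z_i$ has neighbours of both colours in $F$, the trees $F$ and $F'$ are as required.

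In both cases $S$ is flexible for every $D_i$, by definition or by \eqref{eqn:TwoSided}. Assign to each pair $\{z,z'\}\subseteq S$ its own set $D_i$ with $i\geq t$, which is possible since $t-1+\binom{t-1}{2}\leq t^2$. Choose a path from $z$ to $z'$ through $D_i$, of odd length if $\sigma(z)=\sigma(z')$, and of even length otherwise. Colour its interior alternately, starting from $z$. Then its last edge is monochromatic. Attach the rest of the path to $z$. In this way the vertices of $S$ grow into disjoint properly coloured trees, every two of which are joined by a monochromatic edge. Together with the earlier trees, they form an odd $K_t$-minor, a contradiction.
\end{proof}

A poor set can have any number of neighbours in $Z$. The next lemma shows that a nearly bipartite subset separates the rest of it from all but $t-2$ of them.

\begin{lemma}
\label{lem:Poor}
Let $D$ be a $Z$-poor connected set in a graph $G$, where $Z\subseteq N(D)$. Then there is a set $Q\subseteq D$ and a 2-colouring $\sigma$ of $G[Q]$ with clustering $t^2$, such that
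\begin{itemize}
\item if $z\in Z$ is one-sided for $D$, then all the neighbours of $z$ in $D$ lie in one colour class of $\sigma$, and
\item each component of $D-Q$ has at most $t-2$ neighbours in $Z\cup Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be the spanning subgraph of $G[D]$ formed by the edges of the bipartite blocks of $G[D]$, including the bridges. Every cycle lies in one block, so $F$ has a proper 2-colouring $\sigma$. Call the vertex sets of the components of $F$ \emph{cells}. For distinct $a,b\in D$, we claim:
\begin{enumerate}
\item[(i)] if $a$ and $b$ are in the same cell, then every $ab$-path in $G[D]$ is a path in $F$;
\item[(ii)] if $a$ and $b$ are in different cells, then $G[D]$ has $ab$-paths of both parities.
\end{enumerate}
All $ab$-paths in $G[D]$ use edges from the same sequence of blocks, and meet each of these blocks in a subpath with distinct ends. This proves (i). In case (ii) one of these blocks is not bipartite, so it is 2-connected and contains an odd cycle. By Menger's Theorem, the two ends of the subpath can be joined to this cycle by disjoint paths in the block. Hence the subpath can be rerouted to have either parity, which proves (ii).

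Let $z\in Z$ be one-sided. By (ii), its neighbours in $D$ lie in a single cell. They are joined by even paths in $F$, so they have the same colour under $\sigma$. Let $Q_1,\dots,Q_s$ be the distinct cells that arise in this way, and let $z_i\in Z$ be a one-sided vertex with a neighbour in $Q_i$. Let $Z^*$ be the set of two-sided vertices in $Z$. By (ii) and \eqref{eqn:TwoSided}, the set $Z^*\cup\{z_1,\dots,z_s\}$ is flexible for $D$. Since $D$ is $Z$-poor,
$$|Z^*|+s\leq t-2.$$

Let $Q:=Q_1\cup\dots\cup Q_s$, and restrict $\sigma$ to $Q$. By (i), every edge with both ends in one cell belongs to $F$, and so is not monochromatic. Two edges between the same two cells would give a path that leaves one of these cells and returns to it, contrary to (i). So $G[Q]$ has at most $\binom s2$ monochromatic edges, and $\sigma$ has clustering $t^2$.

Let $E$ be a component of $D-Q$. By (i), $E$ has at most one neighbour in each $Q_i$. Its neighbours in $Z$ all belong to $Z^*$. So $E$ has at most $|Z^*|+s\leq t-2$ neighbours in $Z\cup Q$.
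\end{proof}

We end this section with the construction for Theorem~\ref{thm:Example}. It is a variation on the fat paths of Norin, Scott, Seymour and Wood \cite{NSSW}, followed by the step of adding a dominant vertex used in \cite{EKKOS}.

\begin{proof}[Proof of Theorem~\ref{thm:Example}]
Start with a star with centre $y_0$ and leaves $y_1,\dots,y_{d+1}$. For $0\leq i\leq d$, add a set $S_i$ of $2d+1$ vertices, each adjacent only to $y_i$ and $y_{i+1}$. Call this graph $G_3$. In a 2-colouring with defect $d$, the vertices $y_i$ and $y_{i+1}$ have the same colour, since otherwise one of them shares its colour with $d+1$ vertices of $S_i$. But then $y_0$ has $d+1$ neighbours of its own colour. So there is no such colouring.

We claim that an odd cycle through $y_j$ contains $y_i$ for every $i<j$. For $i=0$ this holds since $G_3-y_0$ is bipartite. For $i\geq1$, a cycle through $y_j$ that avoids $y_i$ lies in the subgraph induced by $\{y_0,y_{i+1},\dots,y_{d+1}\}\cup S_i\cup\dots\cup S_d$, since this subgraph is attached to the rest of $G_3-y_i$ only at $y_0$. This subgraph is bipartite, which proves the claim.

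The graph $H_3$ consists of two triangles with one common vertex. In an odd $H_3$-minor, each triangle yields a cycle in its three trees with exactly three monochromatic edges, and hence an odd cycle. Each of these two cycles has an edge with neither end on the other cycle. Every edge of $G_3$ is incident to some $y_i$. So each cycle contains a vertex $y_i$ that the other avoids, which contradicts the claim. Thus $G_3$ has no odd $H_3$-minor.

For $t\geq3$, let $G_{t+1}$ consist of $d+1$ disjoint copies of $G_t$ and a vertex $a$ adjacent to all other vertices. In a colouring with defect $d$, some copy avoids the colour of $a$. By induction, at least $t+1$ colours are used. Deleting any one vertex from $H_{t+1}$ leaves a graph containing $H_t$. So an odd $H_{t+1}$-minor in $G_{t+1}$ would give an odd $H_t$-minor in $G_{t+1}-a$. Since $H_t$ is connected, this would lie in one copy of $G_t$, which is impossible by induction.
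\end{proof}

\section{Zones}
\label{sec:Zones}

It remains to find the zoning used in parts (a) and (b) of Theorem~\ref{thm:Main}.

\begin{theorem}
\label{thm:Zones}
For each $t\in\mathbb{Z}^+$ there is an integer $k$ such that every graph $G$ with no odd $K_t$-minor has a $k$-zoning in which every $G[W_x]$ has maximum degree and treewidth at most $k$.
\end{theorem}

We first define the terms in Theorem~\ref{thm:DHK}. The \emph{torso} of a bag $B_x$ is obtained from $G[B_x]$ by making $B_x\cap B_y$ a clique for each neighbour $y$ of $x$. A graph is \emph{$h$-almost bipartite} if it becomes bipartite after deleting at most $h$ vertices. It is \emph{$h$-almost embeddable} if, after deleting at most $h$ \emph{apex} vertices, it has the form $F_0\cup F_1\cup\dots\cup F_s$ with $s\leq h$, where:
\begin{itemize}
\item $F_0$ is embedded in a surface of Euler genus at most $h$, and the \emph{vortices} $F_1,\dots,F_s$ are pairwise disjoint graphs;
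\item the surface contains disjoint closed discs, one for each vortex, whose interiors avoid $F_0$;
\item for each $i\geq1$, the boundary of the $i$-th disc meets $F_0$ exactly in the vertices of $F_0\cap F_i$, say $x_1,\dots,x_n$ in this order, and $F_i$ has a tree-decomposition of width at most $h$, indexed by a path on $n$ nodes, whose $j$-th bag contains $x_j$.
\end{itemize}
A set $W$ of vertices \emph{$k$-splits} a graph $H$ if $H[W]$ has maximum degree at most $k$, and both $H[W]$ and $H-W$ have treewidth at most $k$.

\begin{proof}[Proof of Theorem~\ref{thm:Zones}]
Take the tree-decomposition from Theorem~\ref{thm:DHK}. We first show that each torso $H$ is $k'$-split by some set, where $k'$ depends only on $h$. If $H$ is $h$-almost bipartite, then let $W$ be one side of the bipartite part. Then $H[W]$ has no edges, and $H-W$ has treewidth at most $h$.

Suppose that $H$ is $h$-almost embeddable. Inside the disc of each vortex, add to $F_0$ the missing edges of the path $x_1\dots x_n$, and a new vertex adjacent to $x_1,\dots,x_n$. Identify the new vertices into one vertex $\rho$ (or add an isolated vertex $\rho$ if there is no vortex). Each identification needs at most one handle, so the resulting graph $K$ has Euler genus at most $3h$. By Euler's formula, $K$ has no $K_{3,6h+3}$-minor. By Lemma~\ref{lem:Split} below, $K$ is $k''$-split by a set $W$ that avoids $\rho$ and its neighbours, where $k''$ depends only on $h$. Thus $W$ avoids the vortices, and $H[W]=K[W]$.

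Take a tree-decomposition of $K-W$ of width at most $k''$. Delete $\rho$, replace each occurrence of a vertex $x_j$ by the $j$-th bag of its vortex, and add the apex vertices to all bags. The nodes containing a given vertex of a vortex form a subtree, because the path $x_1\dots x_n$ lies in $K-W$. So we obtain a tree-decomposition of $H-W$ with bags of size at most $k':=(k''+1)(h+1)+h$.

Now we build one zone from each torso $H$. Let $S$ be the intersection of its bag with the parent bag (with $S:=\emptyset$ at the root). Let $W$ be a set that $k'$-splits $H$, and let $W_H:=W-S$. Then $H-W_H$ has a tree-decomposition with bags $A_x$ of size at most $k:=k'+h+1$. Every clique is contained in a bag, so we may root it at a node whose bag contains $S$. This tree is the zone of $H$. For each of its nodes $x$, let $W_x:=W_H$ and $B_x:=A_x\cup W_H$. If $H'$ is the parent torso, then $S-W_{H'}$ is a clique of $H'-W_{H'}$, so some node in the zone of $H'$ has a bag containing $S$. Make that node the parent of the top of the zone of $H$.

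The result is a tree-decomposition of $G$ that satisfies (Z1) and (Z2). It satisfies (Z3) since $W_H\cap S=\emptyset$. Finally, $G[W_H]$ is a subgraph of $H[W]$.
\end{proof}

Deleting every second breadth-first layer from a graph on a surface leaves bounded treewidth, as in the method of Baker \cite{Baker} and Eppstein \cite{Eppstein}. Our last lemma shows that it is enough to delete a subset of these layers that induces a graph of bounded degree.

\begin{lemma}
\label{lem:Split}
For each $n\in\mathbb{Z}^+$ there is an integer $k$ with the following property. If $K$ is a graph with no $K_{3,n}$-minor and $\rho\in V(K)$, then $K$ is $k$-split by a set that avoids $\rho$ and its neighbours.
\end{lemma}

\begin{proof}
By treating components separately, we may assume that $K$ is connected. Eppstein \cite{Eppstein} proved that if $H$ can be made planar by deleting one vertex, then graphs with no $H$-minor have treewidth bounded by a function of $H$ and their diameter. This applies to $H=K_{3,n}$. So for some $p$ depending only on $n$, every minor of $K$ with radius at most 3 has a tree-decomposition with bags of size at most $p$. Define
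$$b:=4p^2(pn+1)\qquad\text{and}\qquad d:=(2p+b)(1+nb).$$
Let $L_i$ be the set of vertices at distance $i$ from $\rho$, and let $\mathcal{H}_i$ be the set of components of $\bigcup_{j>i}L_j$.

Fix an even integer $i\geq2$. Let $J$ be obtained from $K[\bigcup_{j\geq i}L_j]$ by contracting each member of $\mathcal{H}_i$ to a vertex, and let $I$ be the set of contracted vertices. Contracting $\bigcup_{j<i}L_j$ as well shows that $J$, with an extra vertex adjacent to all of $L_i$, is a minor of $K$ with radius at most 2. So we may fix a tree-decomposition of $J$ with bags of size at most $p$. Since $K$ has no $K_{3,n}$-minor, the extra vertex also gives the following.
\begin{enumerate}
\item[($\star$)] For distinct $a,a'\in V(J)$, there are no $n$ pairwise disjoint connected sets $D$ in $J$ with $D\cap L_i\neq\emptyset$ and $a,a'\in N(D)$.
\end{enumerate}

We claim that there is a set $W_i\subseteq L_i$ such that, in $J$, each vertex of $L_i$ has at most $d$ neighbours in $W_i$, and each vertex of $I$ has at most $d$ neighbours in $L_i-W_i$.

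To prove this, we recursively define connected sets in $J$ called \emph{regions}, each with at most $2p$ neighbours. Each component of $V(J)$ is a region. Given a region $C$, let $\mathcal{F}$ be the family of connected subsets of $C$ that meet $L_i$ and have at least two neighbours in $N(C)$. By ($\star$), $\mathcal{F}$ has no $2p^2n$ pairwise disjoint members. By Lemma~\ref{lem:Tree}(a) and (b), there is a closed set $U$ of at most $2(2p^2n+2p)$ nodes, such that $B(U)$ contains $N(C)$, meets $C$, and meets each member of $\mathcal{F}$. Call $X(C):=C\cap B(U)$ the \emph{core} of $C$. Thus $1\leq|X(C)|\leq b$. Each component $D$ of $C-X(C)$ satisfies $N(D)\subseteq N(C)\cup X(C)\subseteq B(U)$, so $|N(D)|\leq2p$ by Lemma~\ref{lem:Tree}(c). Declare each such $D$ to be a region with \emph{parent} $C$. When this process ends, the cores partition $V(J)$.

Let $D$ be a region that meets $L_i$ and has a parent $C$. Since $D\notin\mathcal{F}$, it has at most one neighbour in $N(C)$. Let the \emph{anchor} of $D$ be this neighbour if it exists, and any vertex of $N(D)$ otherwise. Let $W_i$ be the union of the sets $X(D)\cap L_i$, taken over the regions $D$ with an anchor in $I$.

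Consider a vertex $a$ of $J$, say $a\in X(C)$. It has at most $2p+b$ neighbours in $N(C)\cup X(C)$. Each of its other neighbours in $L_i$ lies in the core of a region $D\subseteq C-X(C)$ with $a\in N(D)$. Suppose that $a$ is not the anchor of such a region $D$. Then the parent $C'$ of $D$ equals $C$, since otherwise $a\in N(C')$ and $a$ would be the anchor. So $D$ is a component of $C-X(C)$ that meets $L_i$, and has both $a$ and another vertex of $N(C)\cup X(C)$ as neighbours. By ($\star$), there are at most $n(2p+b)$ such regions. Therefore all but at most $d$ of the neighbours of $a$ in $L_i$ lie in cores of regions with anchor $a$. These neighbours are in $W_i$ if $a\in I$, and outside $W_i$ if $a\in L_i$. This proves the claim.

Let $W:=W_2\cup W_4\cup\cdots$, which avoids $L_0\cup L_1$. No edge joins two different sets $W_i$, so $K[W]$ has maximum degree at most $d$ and treewidth less than $p$.

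It remains to bound the treewidth of $K-W$. Neighbourhoods are now taken in $K$. For even $i\geq0$ and $H\in\mathcal{H}_i$, we have $N(H)\subseteq L_i$ and $|N(H)-W|\leq d$, either by the claim or because $i=0$. Define
$$V_H:=\big(N(H)\cup(H\cap(L_{i+1}\cup L_{i+2}))\big)-W.$$
Let the children of $H$ be the members of $\mathcal{H}_{i+2}$ contained in $H$, and make the members of $\mathcal{H}_0$ children of a root with bag $\{\rho\}$. With the bags $V_H$, this is a tree-decomposition of $K-W$, in which $V_H$ meets its parent bag in $N(H)-W$.

In $K[L_0\cup\dots\cup L_i\cup H]$, contract $L_0\cup\dots\cup L_i$ to one vertex, and contract each child of $H$ to one vertex. This minor has radius at most 3, so it has a tree-decomposition with bags of size at most $p$. From these bags, delete the first contracted vertex and the uncontracted vertices of $W$. Replace the vertex of each child $H'$ by $N(H')-W$, and add $N(H)-W$ to every bag. Each replaced vertex was adjacent to all the vertices that replace it, so the result is a tree-decomposition of the torso of $V_H$. Its bags have size at most $(p+1)d$. The treewidth of a graph is at most the largest treewidth of a torso in any of its tree-decompositions. So $k:=(p+1)d$ is as required.
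\end{proof}

\section{Final Remarks}

For graphs with no odd $K_t$-minor, the number of colours needed for bounded clustering is now known to lie between $t-1$ and $t+5$. Theorem~\ref{thm:Example} does not rule out the lower value, since the graph $G_t$ in its proof contains $K_t$. So the following strengthening of the theorem in \cite{DEMW} remains open, even with defect in place of clustering.

\medskip\noindent\textbf{Clustered Odd Hadwiger Conjecture.}
Graphs with no odd $K_t$-minor have $(t-1)$-colourings with clustering bounded by a function of $t$.
\medskip

Of the six extra colours in Theorem~\ref{thm:Main}(a), four are spent on the sets $P$ and $W$ in the proof of Lemma~\ref{lem:Extend}. These sets are empty for graphs of bounded treewidth, where the gap is two colours. This seems the natural case to try first.

\smallskip
For a general graph $H$, Hickingbotham et al.\ \cite{HKOSW} coloured graphs with no odd $H$-minor using $3\cdot2^{\ctd(H)}-4$ colours and bounded clustering. The first half of their conjecture says that $2\,\ctd(H)-2$ colours suffice, and Theorem~\ref{thm:Example} does not affect it. We propose the following replacement for the second half.

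\begin{conjecture}
There is a constant $\beta$ such that, for every graph $H$, the graphs with no odd $H$-minor have $(\ctd(H)+\beta)$-colourings with defect bounded by a function of $H$.
\end{conjecture}

Theorem~\ref{thm:Example} shows that $\beta\geq0$ is necessary. Theorem~\ref{thm:Main}(b) shows that $\beta=3$ is sufficient when $H$ is complete.

\end{document}
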